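# Strong dependence implies finite weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pillay proved that an NIP theory is strongly dependent if and only if no Keisler measure strongly forks with infinitely many independent average measures. We replace "not infinitely many" by a finite bound that depends only on the measure. For complete types and for average measures, we obtain a finite bound against arbitrary generically stable measures. The main tool is a weight theory for indiscernible sequences: in a strongly dependent theory, every indiscernible sequence of finite tuples has finite weight.

## 1. Introduction

Throughout, $T$ is a complete NIP theory with monster model $\mathfrak U$, and $M$ is a small model. Tuples of variables are finite unless stated otherwise.

An *ict-pattern* of depth $\kappa$ in a partial type $\pi(x)$ consists of formulas $\varphi_i(x,y_i)$ and infinite sequences $(b^i_t)_t$, for $i<\kappa$, such that for every choice of indices $\eta$ there is $a_\eta\models\pi$ with
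$$\models\varphi_i(a_\eta,b^i_t)\iff t=\eta(i).$$
We have $\operatorname{dp-rk}(\pi)\ge n$ if there is such a pattern of depth $n$. The theory is *strongly dependent* if there is none of infinite depth.

An *indiscernible segment* is an indiscernible sequence $I=(b_t)_{t\in[0,1]}$. Its *average measure* is
$$\mu_I(\theta)=\operatorname{Leb}\{t:\ \models\theta(b_t)\}.$$
Average measures are generically stable. We regard generically stable measures as global, and say that one is *over $M$* if it is $M$-invariant.

Let $\mu(y)$ be generically stable over $M$. A measure $\omega(x,y)$ over $M$ extending $\mu|M$ is a *strong forking extension* of $\mu$ if some $\varphi(x,y)\in L(M)$ satisfies $\omega(\varphi)=1$ and $\mu(\varphi(a,y))=0$ for all $a\in\mathfrak U$ [P1, 2.9 and 2.10].

### Previously known results

Pillay [P1, Theorem 1.1] proved that $T$ is strongly dependent if and only if there is no measure $\omega(x,y_0,y_1,\dots)$ over a model that extends an infinite product $\bigotimes_i\mu_i(y_i)$ of average measures and restricts to a strong forking extension of each $\mu_i$. The later version [P2] treats generically stable $\mu_i$. The ingredient that permits this is [HPS2, Proposition 2.1].

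These results give *almost finite* weight: they exclude infinite families, but not arbitrarily large finite ones. The same is true of the results on generically stable weight of types in [U] and [OU, Theorem 4.12], and of those on strict independence in [KU, §9].

The passage from almost finite to finite weight is due to Hyttinen [Hy] for stable theories. It was extended to simple theories (see [W]), and to thorn-weight in rosy theories by Onshuus and Usvyatsov [OU] and independently by Adler. These proofs use a forking calculus that a general strongly dependent theory does not have. Compactness does not give the passage, since the formulas vary with the family. Nor does dp-rank: a type in a strongly dependent theory can have ict-patterns of every finite depth [KOU, Theorem 2.13].

### New results

We identify Keisler measures over $M$ with regular Borel probability measures on type spaces over $M$.

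**Definition 1.1.** Let $\lambda(x)$ be a Keisler measure over $M$. A *test for $\lambda$* consists of:

* a finite or countable family $(\mu_i(y_i))_{i\in\Lambda}$ of generically stable measures over $M$;
* formulas $\varphi_i(x,y_i)\in L(M)$;
* a measure $\omega(x,(y_i)_{i\in\Lambda})$ over $M$ with marginals $\lambda$ and $(\bigotimes_i\mu_i)|M$.

It is an *average test* if all the $\mu_i$ are average measures. Put
$$F_i=\{\operatorname{tp}(a,(b_j)_j/M):\ \models\varphi_i(a,b_i)\text{ and }\mu_i(\varphi_i(a,y_i))=0\},
\qquad N=\sum_{i\in\Lambda}\mathbf 1_{F_i}.$$

Each $F_i$ is closed, because $\mu_i$ is definable. If $\varphi_i$ witnesses strong forking, then $\omega(F_i)=1$. A general test asks less: $F_i$ may have small probability, and only the relevant instance of $\varphi_i$ must be null.

**Theorem A.** *The following are equivalent.*

1. *$T$ is strongly dependent.*
2. *For every Keisler measure $\lambda(x)$ over a model and every $\varepsilon>0$, there is $n\in\mathbb N$ such that $\omega(N>n)\le\varepsilon$ for every average test for $\lambda$.*
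3. *For every Keisler measure $\lambda(x)$ over a model $M$, there is $n\in\mathbb N$ with the following property. If $\mu_1,\dots,\mu_m$ are average measures over $M$, and some common extension of $\lambda$ and $(\bigotimes_i\mu_i)|M$ restricts to a strong forking extension of each $\mu_i$, then $m\le n$.*

*If these hold and $\lambda$ is generically stable over $M$, the bounds can be chosen to work over all models containing $M$ at once.*

The implication $(3)\Rightarrow(1)$ follows from Pillay's theorem. The implications from (1) are new.

**Theorem B.** *Consider tests with arbitrary generically stable measures.*

1. *Suppose $T$ is strongly dependent, and $\lambda$ is a complete type over $M$ or an average measure over $M$. Then there is $n\in\mathbb N$ such that $N\le n$ almost surely in every test for $\lambda$. For $\lambda=\mu_I|M$, the bound depends only on $I$.*
2. *If $T$ is strongly dependent, then $N<\infty$ almost surely in every test for every $\lambda$.*
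3. *For $n\ge1$, we have $\operatorname{dp-rk}(\pi)\ge n$ if and only if $\omega(N\ge n)>0$ in some test for some measure concentrated on $\pi$.*

Part (2) strengthens the almost finite weight theorem of [P2]. Part (1) has the following special case.

**Corollary.** *Let $T$ be strongly dependent and $p\in S_x(M)$. There is $n$ with the following property. If $a\models p$ and $(b_1,\dots,b_m)$ realizes a product of generically stable types over $M$, then at most $n$ of the types $\operatorname{tp}(b_i/Ma)$ fork over $M$. If $p$ is generically stable, one $n$ works for all its nonforking extensions to models.*

To deduce it, take $\omega=\operatorname{tp}(a\bar b/M)$. A forking formula belongs to no $M$-invariant type, and a generically stable type is the average measure of its Morley sequence. For stable $T$ the corollary recovers Hyttinen's theorem.

The bounds in Theorems A and B(1) come from the following result.

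**Theorem C.** *Let $T$ be strongly dependent and let $A=(a_t)_{t\in\mathbb Q}$ be an indiscernible sequence of finite tuples. There is $n$ with the following property. Suppose that $B^i=(b^i_t)_{t\in\mathbb Q}$, for $1\le i\le m$, are mutually indiscernible, and that $(a_tb^1_t\dots b^m_t)_t$ is indiscernible. Then, after discarding at most $n$ of the $B^i$, the remaining ones together with $A$ are mutually indiscernible.*

One case is not settled here. I do not prove Theorem A(2) for arbitrary $\lambda$ and arbitrary generically stable $\mu_i$ simultaneously. In that generality the results are B(2) and B(3).

### Facts about indiscernibles

We use the following known results.

**Extraction** [S2, §4.1]. Given infinite sequences and a set $D$, there are $\mathbb Q$-indexed sequences, mutually indiscernible over $D$, that satisfy every formula over $D$ true of all choices of increasing tuples from the given sequences.

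**Strong dependence** [S2, §§4.2–4.3]. Suppose $T$ is strongly dependent and $a$ is finite. Among infinitely many sequences mutually indiscernible over a set $D$, one is indiscernible over $Da$.

**Shrinking** [S2, Theorem 3.33]. Let $I$ be an indiscernible segment and $\theta(y_1,\dots,y_l)$ a formula with parameters. There is a finite $E_\theta\subseteq[0,1]$ such that, on each interval disjoint from $E_\theta$, the truth value of $\theta$ on increasing tuples from $I$ is constant.

**Simon's finite–cofinite theorem** [S1, Theorem 3.30 and the remark following it]. Suppose $I_1+I_2+I_3$ is indiscernible, $I_1$ and $I_3$ are infinite without endpoints, and $I_1+I_3$ is indiscernible over $D$. Then every formula $\theta(y)$ over $D$ takes, on all but finitely many terms of $I_2$, the truth value it takes on $I_1+I_3$.

## 2. Independence of indiscernible sequences

In §§2–3, a *sequence* is an indiscernible sequence $X=(X_t)_{t\in\mathbb Q}$ of small tuples, possibly infinite or empty. We write $XY$ for termwise concatenation, and $X\subseteq Y$ if $X$ is obtained from $Y$ by selecting coordinates.

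A *configuration* is a family of sequences whose concatenation is indiscernible. Sequences in a configuration are *independent* if they are mutually indiscernible over $\emptyset$. For two sequences we write $X\perp Y$. Sequences mentioned together are always understood to form a configuration.

Independence has finite character. It is preserved by taking subfamilies, selecting coordinates, and concatenating disjoint groups of members.

Configurations can be amalgamated. Suppose $X\subseteq W$ and $(X,Z')$ is a configuration. Extract an indiscernible sequence from $(W_tZ'_t)_t$, and move its first part back to $W$ by an automorphism. This gives $Z$ such that $(W,Z)$ is a configuration and $XZ\equiv XZ'$. We say that we *adjoin* $Z$ to $W$.

The first lemma is a standard alternation argument.

**Lemma 2.1 (base change).** *If a family is independent and its concatenation is indiscernible over a set $D$, then the family is mutually indiscernible over $D$.*

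*Proof.* Consider finitely many members. A *selection* $s$ chooses an increasing tuple of indices, of prescribed length, for each member. Write $X_s$ for the selected terms. We must show that $X_s\equiv_D X_{s'}$ for any two selections.

Choose intervals $U_0<U_1<\cdots$ in $\mathbb Q$. Let $s_n$ be the image, under an order embedding $\mathbb Q\to U_n$, of $s$ if $n$ is even and of $s'$ if $n$ is odd. By independence, $(X_{s_n})_n$ is indiscernible. Its terms alternately realize $\operatorname{tp}(X_s/D)$ and $\operatorname{tp}(X_{s'}/D)$. By NIP these types are equal. ∎

**Lemma 2.2.**

1. *If $(X,Y)$ is a configuration and $X$ is indiscernible over $Y$, then $X\perp Y$.*
2. *(Refinement.) If $(X^j)_j$ is independent and each $X^j$ is the concatenation of an independent family $(X^{j,k})_k$, then $(X^{j,k})_{j,k}$ is independent.*
3. *Let $X,Y\subseteq W$ with $X\perp Y$, and let $(X,Z')$ be a configuration. We can adjoin $Z$ to $W$ with $XZ\equiv XZ'$ and $XZ\perp Y$.*
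4. *Let $X\subseteq W$, and let $(X,P')$ be a configuration with $P'\perp X$. We can adjoin $P$ to $W$ with $XP\equiv XP'$ and $P\perp W$.*

*Proof.* (1) For $\sigma\in\operatorname{Aut}(\mathbb Q,<)$, write $Y^\sigma=(Y_{\sigma t})_t$. Then $(X,Y^\sigma)\equiv(X^{\sigma^{-1}},Y)\equiv(X,Y)$. So $Y$ is indiscernible over $X$.

(2) Apply Lemma 2.1 to $(X^{j,k})_k$, over the union of the other $X^{j'}$.

(3) Extract mutually indiscernible sequences $X^*Z^*$ and $Y^*$ from the two sequences $XZ'$ and $Y$. Then $X^*Z^*\equiv XZ'$. Since $X\perp Y$, also $X^*Y^*\equiv XY$. Move $X^*Y^*$ to $XY$ and amalgamate with $W$ over $XY$.

(4) By (3), there is $W'$ with $XW'\equiv XW$ and $XW'\perp P'$. Apply an automorphism fixing $X$ and sending $W'$ to $W$. ∎

We use refinement without further mention. Its most frequent instance is that $X\perp Y$ and $XY\perp Z$ together make $(X,Y,Z)$ independent.

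**Lemma 2.3 (local character).** *Let $C$ be a sequence and $\kappa=(|T|+|C|)^+$. There is no independent family $(X^\alpha)_{\alpha<\kappa}$ with $X^\alpha\not\perp CX^{<\alpha}$ for all $\alpha$.*

*Proof.* Suppose there is. By Lemma 2.2(1), for each $\alpha$ there are a formula $\psi_\alpha$ and finite tuples satisfying
$$\psi_\alpha(u_\alpha,c_\alpha,z_\alpha)\wedge\neg\psi_\alpha(v_\alpha,c_\alpha,z_\alpha).$$
Here $c_\alpha$ comes from $C$ and $z_\alpha$ from $X^{<\alpha}$. The tuples $u_\alpha,v_\alpha$ consist of corresponding coordinates of two increasing tuples from $X^\alpha$.

By Fodor's lemma, there is $\beta$ such that $z_\alpha$ comes from $X^{<\beta}$ for $\kappa$ many $\alpha\ge\beta$. On an infinite set $S$ of these indices, $\psi_\alpha=\psi$ and $c_\alpha=c$ are constant.

Given $E\subseteq S$, put $w_\alpha=u_\alpha$ for $\alpha\in E$ and $w_\alpha=v_\alpha$ otherwise. Independence gives $(w_\alpha z_\alpha)_{\alpha\in S}\equiv(u_\alpha z_\alpha)_{\alpha\in S}$. So some $c_E$ satisfies $\psi(u_\alpha,c_E,z_\alpha)$ exactly for $\alpha\in E$. This contradicts NIP. ∎

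**Lemma 2.4.** *Let $T$ be strongly dependent and let $A$ be a sequence of finite tuples. There is no independent family $(O,(X^i)_{i\in\mathbb N})$ with $X^i\not\perp AO$ for all $i$.*

*Proof.* Let $(O,(X^i)_i)$ be independent, and put $U=(-1,1)\cap\mathbb Q$. Let $D_0$ consist of all terms of $A$, $O$ and the $X^i$ with index outside $U$. The configuration restricted to $U$ is indiscernible over $D_0$. By Lemma 2.1, the sequences $X^i|U$ are mutually indiscernible over $D=D_0\cup O$. By strong dependence, for some $X=X^i$ the sequence $X|U$ is indiscernible over $DA_0$.

We show that $X$ is indiscernible over $Y=AO$. Fix a finite $F\subseteq\mathbb Q$. Any two increasing tuples of the same length in $\mathbb Q$ are joined by finitely many moves of the following kind: one coordinate moves along a closed interval that contains no other coordinate and at most one point of $F$.

Consider such a move $\bar s\mapsto\bar s'$. Enlarge its interval to an open interval $V$ with rational endpoints and the same two properties. Apply an automorphism of $\mathbb Q$ sending $V$ to $U$, and sending the point of $F\cap V$, if there is one, to $0$. This preserves the type of the configuration. Now the moving coordinate stays in $U$, the other selected terms of $X$ lie in $D$, and $Y_F$ lies in $DA_0$. Hence $X_{\bar s}Y_F\equiv X_{\bar s'}Y_F$.

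So $X\perp AO$ by Lemma 2.2(1). ∎

## 3. Finite weight for sequences

The plan follows Hyttinen's proof, as presented in [W] and [OU]: find pieces of weight one, then use exchange. That proof repeatedly enlarges the base and relies on local character of forking. Here we instead keep the base as a sequence and work with pairs $K\subseteq D$. Lemma 2.3 then supplies the local character.

**Definition 3.1.** A *web for $A$ over $K$* is a family $(O;(C_i)_{i\in\Lambda})$, forming a configuration with $A$ and $K$, such that:

* $(K,O,(C_i)_{i\in\Lambda})$ is independent;
* $O\perp AK$;
* $C_i\not\perp AKO$ for every $i$.

Its size is $|\Lambda|$. The *weight* $w(A/K)\in\mathbb N\cup\{\infty\}$ is the supremum of the sizes of finite webs. We omit $K$ when it is empty.

In this section, subscripts label sequences rather than their terms. Weight depends only on the type of $(A,K)$, and $w(AK/K)=w(A/K)$. Deleting some of the $C_i$ from a web leaves a web.

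**Lemma 3.2.**

1. *If $P\perp AK$, then $w(A/KP)\le w(A/K)$.*
2. *Suppose $(K,O,(C_i)_{i\in\Lambda})$ is independent, $\Lambda$ is finite, and $O\perp AK$. Then there is $J\subseteq\Lambda$ with $|\Lambda\setminus J|\le w(A/K)$ such that $(AK,O,(C_i)_{i\in J})$ is independent.*
3. *$w(AB/K)\le w(A/K)+w(B/AK)$.*

*Proof.* (1) If $(O;(C_i))$ is a web for $A$ over $KP$, then $(PO;(C_i))$ is a web for $A$ over $K$.

(2) Write $C_J$ for the concatenation of the $C_i$ with $i\in J$. Choose $J$ maximal with $OC_J\perp AK$. For $i\notin J$, maximality gives $C_i\not\perp AKOC_J$. So $(OC_J;(C_i)_{i\notin J})$ is a web for $A$ over $K$.

(3) Given a finite web $(O;(C_i)_{i\in\Lambda})$ for $AB$ over $K$, choose $J$ as in (2). Then $(O;(C_i)_{i\in J})$ is a web for $B$ over $AK$. ∎

**Lemma 3.3 (splitting).** *Let $Y,B,C$ belong to a configuration, with $C\perp B$. We can adjoin $K$ with $K\perp Y$ and $CK\perp B$ such that one of the following holds.*

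* *(a) $w(C/K)\le1$.*
* *(b) We can further adjoin $P,X,X'$ such that $(B,K,P,X,X')$ is independent, $P\perp YK$, and neither $X$ nor $X'$ is independent from $YKP$.*

*Proof.* For as long as possible, adjoin sequences $Z_\alpha$ satisfying
$$Z_\alpha\perp YZ_{<\alpha},\qquad CZ_{\le\alpha}\perp B,\qquad Z_\alpha\not\perp CZ_{<\alpha}.$$
The family consisting of $Y$ and the $Z_\alpha$ is independent, so the process stops by Lemma 2.3. Let $K$ be the concatenation of the $Z_\alpha$. By finite character, $K\perp Y$ and $CK\perp B$. Moreover, every $Z$ that can be adjoined satisfies
$$Z\perp YK\ \text{ and }\ CKZ\perp B\quad\Longrightarrow\quad Z\perp CK.\tag{$*$}$$

Suppose (a) fails, and take a web $(P;X,X')$ for $C$ over $K$. We adjoin a copy of it in two steps. By Lemma 2.2(4), first place $P$ independently from the entire current configuration. Then $CKP\perp B$. By Lemma 2.2(3), next place $X,X'$ so that $CKPXX'\perp B$. The independence assertions in (b) follow.

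If $X\perp YKP$, then $PX\perp YK$. Applying $(*)$ to $Z=PX$ gives $PX\perp CK$, and hence $X\perp CKP$. This contradicts the definition of a web. The same argument applies to $X'$. ∎

**Lemma 3.4 (pieces of weight one).** *Suppose $A$ has no infinite web. Let $O\subseteq B$ and $C$ satisfy*
$$O\perp A,\qquad C\perp B,\qquad C\not\perp AO.$$
*Then we can adjoin $K\subseteq D$ with*
$$D\perp B,\qquad K\perp AO,\qquad D\not\perp AO,\qquad w(D/K)\le1.$$

*Proof.* We try to construct sequences $R_0\subseteq R_1\subseteq\cdots$, $C_l$ and $X_l$ such that:

* (i) $(B,R_l,X_0,\dots,X_{l-1},C_l)$ is independent;
* (ii) $R_l\perp AO$;
* (iii) none of $X_0,\dots,X_{l-1},C_l$ is independent from $AOR_l$.

Start with $R_0=\emptyset$ and $C_0=C$. At stage $l$, apply Lemma 3.3 to the triple $AOR_l$, $BR_lX_{<l}$, $C_l$. It gives $K'$ with
$$K'\perp AOR_l,\qquad C_lK'\perp BR_lX_{<l}.$$

In case (a), put $K=R_lK'$ and $D=C_lR_lK'$. Then $D\perp B$, $K\perp AO$, and $w(D/K)\le1$ by Lemma 3.2(1). Also $D\not\perp AO$, since otherwise $C_l\perp R_l$ would give $C_l\perp AOR_l$. So we are done.

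In case (b), put $R_{l+1}=R_lK'P$, $X_l=X$ and $C_{l+1}=X'$. Conditions (i)–(iii) persist.

If case (a) never occurs, let $R=\bigcup_lR_l$. Then $(OR;(X_l)_l)$ is an infinite web for $A$, a contradiction. ∎

**Theorem 3.5.** *If $A$ has no infinite web, then $w(A)<\infty$. In particular, if $T$ is strongly dependent, every sequence of finite tuples has finite weight.*

*Proof.* The second assertion follows from the first and Lemma 2.4. For the first, suppose that $A$ has no infinite web but $w(A)=\infty$.

*Step 1: infinitely many independent pieces of weight one.* We construct $O_n\subseteq B_n$ with
$$O_n\perp A,\qquad w(B_n/O_n)\le n,$$
starting with empty sequences.

At stage $n$, take a web $(P_n;C_0,\dots,C_n)$ for $A$. By Lemma 2.2(4), place $P_n$ so that $P_n\perp AB_n$. Then $AP_n\perp O_n$. By Lemma 2.2(3), place the $C_i$ so that $AP_nC_0\dots C_n\perp O_n$.

The family $(O_n,P_n,C_0,\dots,C_n)$ is independent, and $P_n\perp B_n$. Since $w(B_n/O_n)\le n$, some $C_i$ satisfies $C_i\perp B_nP_n$. It also satisfies $C_i\not\perp Y_n$, where $Y_n=AO_nP_n$.

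Apply Lemma 3.4 to $O_nP_n\subseteq B_nP_n$ and $C_i$. We obtain $K_n\subseteq D_n$ with
$$D_n\perp B_nP_n,\qquad K_n\perp Y_n,\qquad D_n\not\perp Y_n,\qquad w(D_n/K_n)\le1.$$
Put $O_{n+1}=O_nP_nK_n$ and $B_{n+1}=B_nP_nD_n$. Then $O_{n+1}\perp A$. By Lemma 3.2(3) and (1),
$$
\begin{aligned}
w(B_{n+1}/O_{n+1})&\le w(B_n/O_nP_nK_n)+w(D_n/K_nB_nP_n)\\
&\le w(B_n/O_n)+w(D_n/K_n)\le n+1.
\end{aligned}
$$

*Step 2: an infinite web.* Let $O=\bigcup_nO_n$. This is the concatenation of all the $P_n$ and $K_n$, and $O\perp A$. The family $(P_0,D_0,P_1,D_1,\dots)$ is independent.

Successively enlarge each member $D_n$ of this family to $D_nZ_n$, where $D_nZ_n\equiv D_nY_n$. By Lemma 2.2(3), we can keep it independent from the concatenation of all the other current members. By finite character, the final family $(P_0,D_0Z_0,P_1,D_1Z_1,\dots)$ is independent.

Since $D_nZ_n\equiv D_nY_n$, we have $Z_n\perp K_n$ and $Z_n\not\perp D_n$. In particular, $(O,(Z_n)_n)$ is independent.

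Suppose $Z_n\perp AO$. Then $(K_n,Y_n,Z_n)$ is independent, so $(\emptyset;Y_n,Z_n)$ is a web of size two for $D_n$ over $K_n$. This is impossible. Hence $(O;(Z_n)_n)$ is an infinite web for $A$, a contradiction. ∎

**Proof of Theorem C.** Take $n=w(A)$ and apply Lemma 3.2(2) with $K=O=\emptyset$. ∎

## 4. Preliminaries on measures

We write $\nu^{(k)}=\nu(z_k)\otimes\dots\otimes\nu(z_1)$. We use these standard facts about NIP theories ([HPS1], [S2, Chapter 7], [CG]).

* The Morley product of invariant measures is associative.
* Generically stable measures over $M$ are closed under products and commute with all invariant measures.
* If $\mu$ is generically stable over $M$, it is definable over $M$ and is the unique $M$-invariant global extension of $\mu|M$.
* For such $\mu$, any formula $\theta(y,z)$ and any $\delta>0$, there is a finite list of points of $M$ on which the frequency of every instance $\theta(y,c)$ is within $\delta$ of its measure.
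* An average measure $\mu_I$ is generically stable over any model containing the terms of $I$ with rational index.

Integrating a continuous function against $\mu_I$ amounts to integrating it along $I$. Hence products of average measures are computed by iterated Lebesgue integration along the segments. In particular, forming these products commutes with passing to a reduct.

A tuple is *weakly random* for $\nu$ over $D$ if it satisfies no $\nu$-null formula over $D$. Equivalently, its type lies in the support of $\nu|D$, which is a closed set of measure one.

**Lemma 4.1.** *In (1) and (2), the tuples of variables may be infinite.*

1. *Measures $\omega_1(x,y)$ and $\omega_2(x,z)$ over $M$ with the same $x$-marginal have a common extension over $M$.*
2. *Every measure $\omega(x,y)$ over $M$ has a global extension that is finitely satisfiable in $M$, and hence $M$-invariant. If its $x$-marginal is a type $p$, we may prescribe any global coheir $p'$ of $p$ as the $x$-marginal of the extension.*
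3. *Let $\mu,\nu$ be generically stable over $M$. If $c$ is weakly random for $\nu$ over $M$, and $b$ is weakly random for $\mu$ over $Mc$, then $(b,c)$ is weakly random for $\mu\otimes\nu$ over $M$.*

*Proof.* (1) Let $\lambda$ be the common marginal. Fix finite $M$-definable partitions $\{U\}$ and $\{V\}$ of the two spaces. Let $\{E\}$ be the partition of the $x$-space generated by their projections. If $\omega_1(E\cap U)$ and $\omega_2(E\cap V)$ are positive, then $E\cap U\cap V$ is nonempty. Put mass
$$\omega_1(E\cap U)\,\omega_2(E\cap V)/\lambda(E)$$
at one of its points. The resulting measure has the required values on both partitions. Conclude by compactness of the space of measures.

(2) Given a finite $M$-definable partition, place the mass of each piece at a point of $M$ in that piece. Take a cluster point as the partition is refined.

For the second assertion, also fix $\theta(x)\in p'$. The projection of a piece of positive mass belongs to $p$, so its point can be chosen to satisfy $\theta$. Take a cluster point as the partition and $\theta$ both vary.

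(3) If $\theta(b,c)$ holds, then $\mu(\theta(y,c))>0$. By definability, $\mu(\theta(y,\cdot))$ is bounded away from zero on a neighbourhood of $\operatorname{tp}(c/M)$. That neighbourhood has positive $\nu$-measure. ∎

Part (1) of the next lemma is a known form of NIP regularity (see [CS]). Part (2) is a positive-measure counterpart of [P1, Proposition 3.8]. A *transversal* of an array chooses one entry from each row.

**Lemma 4.2.** *Let $\mu_1(y_1),\dots,\mu_n(y_n)$ be generically stable over $M$, with product $\mu$. Let $G\subseteq S_{y_1\dots y_n}(M)$ be Borel.*

1. *$G$ can be approximated arbitrarily well in $\mu$-measure by finite unions of $M$-definable rectangles $E_1(y_1)\wedge\dots\wedge E_n(y_n)$.*
2. *Suppose $\mu(G)>0$ and $R\ge1$. With positive $\bigotimes_i\mu_i^{(R)}$-probability, every transversal of an $n\times R$ array has type in $G$.*

*Proof.* (1) By regularity, assume $G$ is given by a formula $\theta(y_1,z)$. Choose a finite list $S$ in $M$ approximating $\mu_1$ within $\delta$ for the formula $\theta(y_1,z)\mathbin\triangle\theta(y_1,z')$. Partition the $z$-space into nonempty $M$-definable sets $V_j$ according to the trace of $\theta(\cdot,z)$ on $S$, and choose $c_j\in V_j(M)$.

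For $c\in V_j$ we have $\mu_1(\theta(y_1,c)\mathbin\triangle\theta(y_1,c_j))\le\delta$. So $\theta$ is within $\delta$ of $\bigvee_j\bigl(\theta(y_1,c_j)\wedge V_j(z)\bigr)$. Apply induction on $n$ to the $V_j$.

(2) By (1), some rectangle $E=E_1\wedge\dots\wedge E_n$ satisfies $\mu(E\setminus G)<R^{-n}\mu(E)$. Condition on the event that, for each $i$, all entries of row $i$ lie in $E_i$. This event has positive probability. Each of the $R^n$ transversals then has law $\mu(\cdot\mid E)$, and a union bound finishes the proof. ∎

## 5. Proof of Theorem B

The next proposition turns a test into a web, while keeping control of the sequence in the variable $x$.

**Proposition 5.1.** *Consider a test indexed by $\{1,\dots,n\}$ with $\omega(F_1\cap\dots\cap F_n)>0$. Let $\omega'$ be a global $M$-invariant extension of $\omega$, with $x$-marginal $\lambda'$. There is an $M$-indiscernible sequence $(a_t,b^1_t,\dots,b^n_t)_{t\in\mathbb Q}$ such that:*

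1. *the rows $B^i=(b^i_t)_t$ are mutually indiscernible over $M$;*
2. *$\varphi_i(a_s,b^i_t)$ holds if and only if $s=t$;*
3. *every increasing $k$-tuple from $A=(a_t)_t$ is weakly random for $\lambda'^{(k)}$ over $M$.*

*Consequently $w(A)\ge n$, and the $\varphi_i$ and $B^i$ form an ict-pattern in $\operatorname{tp}(a_0/M)$.*

*Proof.* Write $y=(y^1,\dots,y^n)$, $\mu=\bigotimes_i\mu_i$ and $Z=\bigcap_iF_i$. By uniqueness, the $y$-marginal of $\omega'$ is $\mu$. The projection to $S_y(M)$ of $\omega$ restricted to $Z$ is at most $\mu$. So it has a Borel density $g$ with $0\le g\le1$. The set $G=\{g>0\}$ has positive measure.

Let $W_k$ be the closed set of types over $M$, in variables $(x_s,y_s)_{s\le k}$, which say that:

* $(x_1,\dots,x_k)$ is weakly random for $\lambda'^{(k)}$;
* $\varphi_i(x_s,y^i_t)$ holds exactly when $s=t$.

Let $Y_k$ be its projection to the variables $y_1,\dots,y_k$. This is also closed. Write $G^{[k]}$ for the event that all of $y_1,\dots,y_k$ have type in $G$.

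*Claim: $\mu^{(k)}(G^{[k]}\setminus Y_k)=0$.*

Let $\rho$ be the restriction of $\omega'^{(k)}|M$ to the event that every $(x_s,y_s)$ has type in $Z$. For $s\ne t$, the marginal of $\omega'^{(k)}$ on $(y^i_t;x_s,y_s)$ is $\mu_i\otimes\omega'$, by commutativity. Therefore
$$\rho(\varphi_i(x_s,y^i_t))\le\int_Z\mu_i(\varphi_i(x,\cdot))\,d\omega=0.$$
So $\rho$ is concentrated on $W_k$, and its projection $\sigma$ to $y_1,\dots,y_k$ is concentrated on $Y_k$.

The measures $\sigma$ and $g(y_1)\cdots g(y_k)\,\mu^{(k)}$ are both at most $\mu^{(k)}$. Both give a rectangle $E_1\wedge\dots\wedge E_k$ the value $\prod_s\omega(Z\cap E_s)$. By Lemma 4.2(1) they are equal, which proves the claim.

Now sample an $n\times R$ array from $\bigotimes_i\mu_i^{(R)}$. Choosing an increasing $k$-tuple from each row gives $k$ transversals with joint law $\mu^{(k)}$. By the claim and Lemma 4.2(2), there is an array in which every such choice, for every $k\le R$, has type in $Y_k$.

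By compactness and extraction, there are $\mathbb Q$-indexed rows with the same property that are mutually indiscernible over $M$. Put $b_t=(b^1_t,\dots,b^n_t)$. An increasing subtuple of length $l$ of a realization of $W_k$ realizes $W_l$. So compactness gives elements $a_t$ such that all increasing $k$-tuples from $(a_t,b_t)_t$ realize $W_k$, for all $k$. A final extraction over $M$ gives (1)–(3).

By (2) and Lemma 2.1, $B^i\not\perp A$ for every $i$. So $(\emptyset;B^1,\dots,B^n)$ is a web for $A$. By (1), the rows can be shifted separately by automorphisms over $M$. The images of $a_0$ witness the ict-pattern. ∎

**Proof of B(1).** Suppose $\omega(N\ge n)>0$. Since $\Lambda$ is countable, some $n$ of the $F_i$ have an intersection of positive measure. Restrict the test to these indices.

First let $\lambda=p$ be a type. Fix a global coheir $p'$ of $p$, independently of the test. By Lemma 4.1(2), we can apply Proposition 5.1 with $\lambda'=p'$. The resulting $A$ is a Morley sequence of $p'$, so its type does not depend on the test. We have $n\le w(A)$, and $w(A)$ is finite by Theorem 3.5.

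Now let $\lambda=\mu_I|M$. Then $\lambda'=\mu_I$ by uniqueness. A weakly random tuple for $\mu_I^{(k)}$ satisfies every parameter-free formula that holds of all $k$-tuples from $I$ with distinct indices. Hence some permutation of it has the type of an increasing $k$-tuple from $I$.

Apply this to long tuples from $A$. Long permutations have long monotone subsequences. So, for each $k$, the increasing $k$-tuples from $A$ have the type of either the increasing or the decreasing $k$-tuples from $I$. One alternative holds for infinitely many $k$, hence for all $k$.

Thus $A$ has the type of a $\mathbb Q$-indexed copy $I'$ of $I$, or of its reverse. Reversing all sequences preserves webs, so $n\le w(A)=w(I')<\infty$. ∎

**Proof of B(2).** Discard all finite intersections of the $F_i$ that are null. There are only countably many. Suppose a remaining point belongs to $F_i$ for all $i$ in an infinite set $J$. Then every finite intersection of the $F_i$ with $i\in J$ has positive measure. By Proposition 5.1, every finite subfamily of $(\varphi_i)_{i\in J}$ carries an ict-pattern. Compactness gives a pattern of infinite depth, a contradiction. ∎

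**Proof of B(3).** If $\lambda$ concentrates on $\pi$ and $\omega(N\ge n)>0$, Proposition 5.1 gives a pattern of depth $n$ with $a_0\models\pi$.

Conversely, take a pattern of depth $n$ in $\pi$. By extraction and compactness, assume its rows are indiscernible segments. Let $\mu_i$ be their average measures, and let $M$ contain the rows and all parameters. Let $\omega_R$ be the uniform average of the types
$$\operatorname{tp}(a_\eta,b^1_{\eta(1)},\dots,b^n_{\eta(n)}/M),\qquad \eta\in\{1/R,2/R,\dots,1\}^n.$$
Each $\omega_R$ is concentrated on the closed set $[\pi]\cap F_1\cap\dots\cap F_n$. So is any cluster point $\omega$.

By bounded alternation, the equally spaced averages along row $i$ converge to $\mu_i$ uniformly over the instances of each formula. Hence the $y$-marginal of $\omega$ is $(\bigotimes_i\mu_i)|M$. This gives a test with $N=n$ almost surely. ∎

## 6. Proof of Theorem A

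For general $\lambda$, the sequence $A$ in Proposition 5.1 may depend on the test. We need one sequence that serves countably many tests at once. It will come from a rigidity property of products of average measures.

### 6.1 Rigidity

In this subsection, the language and $M$ are countable. We assume there is a sort carrying a dense linear order, which contains $\mathbb R$ in $\mathfrak U$ and equals $\mathbb Q$ in $M$.

A segment $(b_t)_{t\in[0,1]}$ is *clocked* if the last coordinate of $b_t$ is the element $t$ of this sort. We call that coordinate the *clock*. A clock $c$ between $0$ and $1$ has a *standard part*, namely $\sup\{r\in\mathbb Q:r\le c\}\in[0,1]$. It depends continuously on $\operatorname{tp}(c/M)$.

Let $I_1,\dots,I_n$ be clocked segments whose terms of rational index lie in $M$. Let $\mu_1,\dots,\mu_n$ be their average measures. For $\mathbf t\in[0,1]^n$, a *$k$-array at $\mathbf t$* is an $n\times k$ array such that:

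* it is weakly random for $\bigotimes_i\mu_i^{(k)}$ over $M$;
* the clocks in row $i$ are strictly increasing and all have standard part $t_i$.

Call $\mathbf t$ *rigid* if, for each $k$, all $k$-arrays at $\mathbf t$ have the same type over $M$.

**Lemma 6.1.** *Lebesgue almost every $\mathbf t\in[0,1]^n$ is rigid.*

*Proof.* Fix $k$ and $\theta\in L(M)$. The set of $\mathbf t$ at which some $k$-array satisfies $\theta$ is compact, being a continuous image of a closed set of types. There are countably many pairs $(k,\theta)$, so the non-rigid points form an $F_\sigma$ set.

We argue by induction on $n$, the case $n=0$ being trivial. By Fubini's theorem, it suffices to fix a rigid $\mathbf t'\in[0,1]^{n-1}$ and show that $(\mathbf t',s)$ is rigid for all but countably many $s$. Write $I=I_n$ and $\mu=\mu_n$.

For each $k$, fix a $k$-array $c^k$ at $\mathbf t'$, if one exists. Let $s\in(0,1)$ be irrational and outside the shrinking sets $E_\theta$ for all formulas $\theta$ over the sets $Mc^k$. This excludes countably many values. Each such formula has a constant truth value on increasing tuples from $I$ sufficiently near $s$. These values define complete types over $Mc^k$, one for each length. We call them the *local types*.

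Let $(c,d_1,\dots,d_k)$ be a $k$-array at $(\mathbf t',s)$, with last row $\bar d$. Since $\mathbf t'$ is rigid, we may assume $c=c^k$. Put $D=Mc$. It suffices to show that $\operatorname{tp}(\bar d/D)$ is the local type of length $k$.

*Step 1: replace each $d_j$ by an infinite block.* Put $\nu=\bigotimes_{i<n}\mu_i^{(k)}$. Every $\theta(\bar y,z)\in\operatorname{tp}(\bar d,c/M)$ has positive $\mu^{(k)}\otimes\nu$-measure. By Lemma 4.2(2), for every $R$ the formula
$$\bigwedge_{\eta\in\{1,\dots,R\}^k}\theta(y_{1,\eta(1)},\dots,y_{k,\eta(k)},z)$$
has positive $\mu^{(kR)}\otimes\nu$-measure. Compactness and an automorphism over $M$ now give infinite families $J_1,\dots,J_k$ with two properties. All their transversals realize $\operatorname{tp}(\bar d/D)$. Every finite subfamily of their union is weakly random over $M$ for the corresponding power of $\mu$.

The clocks in these families are distinct and have standard part $s$. Ordering by clocks gives $J_1<\dots<J_k$. Put $J=J_1+\dots+J_k$.

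Inserting $J$ at the cut $s$ in the rational part of $I$ gives an indiscernible sequence. To see this, let $\psi$ be a parameter-free formula true of increasing tuples from $I$. The formula "if the clocks increase, then $\psi$" holds of all tuples from $I$. After substituting terms of rational index for some variables, it becomes a formula over $M$ of measure one. So it holds of tuples from $J$.

*Step 2: add outer blocks.* There are $\mathbb Q$-indexed sequences $H_-,H_+$ such that $H_-+J+H_+$ is indiscernible and all increasing tuples from $H_-+H_+$ realize the local types over $D$. Indeed, any finitely many of these conditions are satisfied by terms of $I$ with rational indices close to $s$, on the appropriate sides.

By extraction, we may assume that $J_1,\dots,J_k$ are $\mathbb Q$-indexed and mutually indiscernible over $DH_-H_+$. This preserves the indiscernibility of $H_-+J+H_+$ and the type over $D$ of the transversals.

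*Step 3: absorb the blocks.* We show by induction on $j$ that $H_-+J_1+\dots+J_j+H_+$ is indiscernible over $D$. The case $j=0$ holds by Step 2.

Put $H=H_-+J_1+\dots+J_{j-1}$. Consider a formula $\theta(\bar h,y_1,\dots,y_l,\bar h')$ with further parameters in $D$, where $\bar h$ and $\bar h'$ are increasing tuples from $H$ and $H_+$ respectively. Let $H'$ be the part of $H$ after $\bar h$, and let $H'_+$ be the part of $H_+$ before $\bar h'$.

In each of $H'$, $J_j$ and $H'_+$, choose a $\mathbb Z$-indexed sequence of increasing $l$-tuples, each tuple lying entirely before the next. The three sequences, taken in order, form an indiscernible sequence. By the induction hypothesis, the outer two together are indiscernible over $D\bar h\bar h'$.

By the finite–cofinite theorem, some tuple from $J_j$ gives $\theta$ the same truth value as the outer tuples. Since $J_j$ is indiscernible over $D\bar h\bar h'$, every increasing $l$-tuple from $J_j$ does. This completes the induction.

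Thus every transversal of $J_1,\dots,J_k$ realizes the local type over $D$. Therefore so does $\bar d$. ∎

### 6.2 The equivalences

For $(2)\Rightarrow(3)$, take $\varepsilon=1/2$. A family of $m$ strong forking extensions gives a test with $N=m$ almost surely.

For $(3)\Rightarrow(1)$, suppose $T$ is not strongly dependent. By [P1, Theorem 1.1], some measure extends an infinite product of average measures and is a strong forking extension of each. Its $x$-marginal violates (3).

It remains to prove $(1)\Rightarrow(2)$. Suppose $T$ is strongly dependent and (2) fails for $\lambda$ and $\varepsilon$. For each $n$, choose an average test
$$\bigl(\omega_n,\ (\mu^{n,i},\varphi^{n,i})_{i\in\Lambda_n}\bigr)\quad\text{with}\quad\omega_n(N_n>n)>\varepsilon.$$
By monotone convergence, we may take $\Lambda_n$ finite. Write $F^{n,i}$ for its events, $y^n=(y^{n,i})_i$ for its variables, and $\mu^n=\bigotimes_i\mu^{n,i}$. By Lemma 4.1(1), the $\omega_n$ have a common extension $\Omega(x,y^0,y^1,\dots)$ over $M$.

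*Step 1: reduce to the setting of §6.1.* Extend $\Omega$ to a global $M$-invariant measure. By uniqueness, its $y^n$-marginal is the global measure $\mu^n$.

Pass to a countable sublanguage containing all the $\varphi^{n,i}$. Restrict the measure to a countable model of the reduct that contains their parameters and the terms of rational index of all the segments. The reduct is strongly dependent, and the $y^n$-marginals are still the products of the average measures.

The probabilities of the events $N_n>n$ are unchanged. Indeed, the old and new versions of $F^{n,i}$ are defined by the same condition on tuples, so they pull back to the same set of global types.

Next add a new sort carrying a pure dense linear order, unrelated to the old sorts. This preserves NIP. Replace each segment $(b_t)_t$ by the clocked segment $(b_t,t)_t$. For each $n$ in turn, use Lemma 4.1(1) to amalgamate the measure, over $y^n$, with the product of the clocked averages. The formulas $\varphi^{n,i}$ do not mention clocks, so the probabilities are again unchanged.

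We keep the notation $M,\Omega,y^n,\mu^n$ for the resulting objects.

*Step 2: choose one type.* Let $\tau_n$ be the tuple of standard parts of the clocks of $y^n$. Under $\Omega$, it has Lebesgue distribution on $[0,1]^{\Lambda_n}$. By Lemma 6.1, almost surely all the $\tau_n$ are rigid. Also
$$\Omega(N_n>n\text{ for infinitely many }n)\ge\varepsilon.$$
Choose a type $r$ in the support of $\Omega$ such that every $\tau_n(r)$ is rigid and the numbers $N_n(r)$ are unbounded.

Let $\Omega'$ be a global extension of $\Omega$ that is finitely satisfiable in $M$. Its $y^n$-marginal is $\mu^n$. Every formula in $r$ has positive measure, so $r$ extends to a global type $q$ containing no $\Omega'$-null formula. Then $q$ is finitely satisfiable in $M$, hence $M$-invariant.

Let $(a_t,(b^{n,i}_t)_{n,i})_{t\in\mathbb Q}$ be a Morley sequence of $q$ over $M$. Put $A=(a_t)_t$ and $B^{n,i}=(b^{n,i}_t)_t$.

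*Step 3: each test gives a web for $A$.* Fix $n$. Each tuple $b^n_t=(b^{n,i}_t)_i$ is weakly random for $\mu^n$ over $M$ and all earlier terms of the Morley sequence. By Lemma 4.1(3), any $k$ of these tuples are jointly weakly random for $(\mu^n)^{(k)}$ over $M$. In particular, the clocks in each row are distinct. By indiscernibility they are strictly monotone.

Choose $k$ increasing indices separately in each row $B^{n,i}$. By commutativity, the selected array is weakly random for $\bigotimes_i(\mu^{n,i})^{(k)}$. After reversing the rows whose clocks decrease, it is a $k$-array at $\tau_n(r)$. By rigidity, its type over $M$ does not depend on the chosen indices. Hence the rows $(B^{n,i})_{i\in\Lambda_n}$ are mutually indiscernible.

Now forget the clock sort. If $r\in F^{n,i}$, then $\varphi^{n,i}(a_0,b^{n,i}_0)$ holds and $\varphi^{n,i}(a_0,y)$ is $\mu^{n,i}$-null. Since $b^{n,i}_1$ is weakly random over $Ma_0$, the formula $\varphi^{n,i}(a_0,b^{n,i}_1)$ fails. By Lemma 2.1, $B^{n,i}\not\perp A$.

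So the rows with $r\in F^{n,i}$ form a web for $A$, and $w(A)\ge N_n(r)$. This holds for every $n$, so $w(A)=\infty$. That contradicts Theorem 3.5 and proves $(1)\Rightarrow(2)$.

*Uniformity in the model.* Let $\lambda$ be generically stable over $M$. Suppose there are average tests for $\lambda$ over models $M_n\supseteq M$ with $\omega_n(N_n>n)>\varepsilon$. Extend each $\omega_n$ to a global $M_n$-invariant measure. By uniqueness, its marginals are $\lambda$ and the global product of its average measures. Restricting all these measures to one model containing every $M_n$ contradicts (2). ∎
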